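\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\bmo}{\operatorname{bmo}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Two-weight commutator bounds from one-weight bounds]{Two-weight commutator bounds from one-weight bounds in product spaces}
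\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two-weight theorem of Airta, Li and Martikainen for commutators of multilinear bi-parameter singular integrals, in the full range of exponents. The commutator is written as an integral over the level sets of its symbol. Each level is controlled by the one-weight inequality for the operator itself, with a weight built from the symbol.
\end{abstract}

\maketitle

\section{Introduction}

The commutator of a function $b$ with a linear operator $T$ is $[b,T]f = bTf - T(bf)$. For the Riesz transforms, Coifman--Rochberg--Weiss \cite{CRW} identified $\BMO$ as the class of symbols whose commutators are bounded on $L^p$. Bloom \cite{Bl} found a two-weight version for the Hilbert transform: if $\mu,\lambda \in A_p$, then boundedness from $L^p(\mu)$ to $L^p(\lambda)$ is characterized by the $\BMO$ space with weight $(\mu/\lambda)^{1/p}$. Higher dimensions were treated by Holmes--Lacey--Wick \cite{HLW}, see also \cite{LOR1,LOR2}. Versions for product spaces are in \cite{Ai,HPW,LMV:Bloom}, and multilinear versions are in \cite{KO,Li}.

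Airta--Li--Martikainen \cite{ALM} proved a theorem that is both multilinear and bi-parameter, and in which the weights satisfy only the joint condition $A_{\vec p}$ of \cite{LOPTT}. The aim of this note is a short proof of that theorem. All tuples of exponents below satisfy
\begin{equation}\label{eq:range}
1 < p_1, \ldots, p_n \le \infty, \qquad \frac1p := \sum_{i=1}^n \frac{1}{p_i} > 0.
\end{equation}
We write $w = \prod_{i=1}^n w_i$ and
$$
[b,T]_j(f_1,\ldots,f_n) = bT(f_1,\ldots,f_n) - T(f_1,\ldots,bf_j,\ldots,f_n).
$$
The remaining notation is explained in Sections \ref{sec:prelim}--\ref{sec:SIO}.

\begin{thm}[\cite{ALM}]\label{thm:main}
Suppose that $T$ is an $n$-linear bi-parameter Calder\'on--Zygmund operator, that $\vec p$ satisfies \eqref{eq:range} and that $1 \le j \le n$. Suppose also that the tuples $(w_1,\ldots,w_n)$ and $(w_1,\ldots,\lambda_j,\ldots,w_n)$ belong to $A_{\vec p}$, and that $\nu := w_j\lambda_j^{-1} \in A_\infty$. Then every $b \in \bmo(\nu)$ satisfies
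\begin{equation}\label{eq:main}
\|[b,T]_j(f_1,\ldots,f_n)\nu^{-1}w\|_{L^p} \le N \prod_{i=1}^n \|f_iw_i\|_{L^{p_i}}
\end{equation}
with $N \lesssim \|b\|_{\bmo(\nu)}$. Conversely, if $T$ is non-degenerate and \eqref{eq:main} holds for some $b \in L^1_{\loc}$, then $\|b\|_{\bmo(\nu)} \lesssim N$.
\end{thm}

The proof in \cite{ALM} represents $T$ by dyadic shifts, partial paraproducts and full paraproducts. The commutator of each model operator is expanded into paraproducts, and the resulting terms are estimated by adapting the proof of the one-weight theorem of Li--Martikainen--Vuorinen \cite{LMV}. We use only the \emph{statement} of that theorem, which involves neither a symbol nor a second weight. Apart from it, we need only classical facts about Muckenhoupt weights. No result of \cite{ALM} is used.

The idea is as follows. Freeze all the functions except $f_j$, and call the resulting linear operator $S$. For real $b$ the layer cake formula gives
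$$
[b,S] = \int_{\R} \big( 1_{\{b>t\}} S 1_{\{b \le t\}} - 1_{\{b \le t\}} S 1_{\{b>t\}} \big) \ud t.
$$
If $\|b\|_{\bmo(\nu)} \le 1$, then for some $\gamma > 1/2$ the functions
$$
\lambda_j\, \nu^{1/2} \Big( \frac{\nu + (b-t)_+}{\nu + (b-t)_-} \Big)^{\pm\gamma}
$$
are admissible weights for the $L^2$ estimate of $S$, uniformly in $t$. They are large on one side of the level $t$ and small on the other. Since $2\gamma > 1$, the Cauchy--Schwarz inequality in $t$ then gives the two-weight bound.

For $\nu = 1$, commutator bounds have long been derived from weighted bounds by the Cauchy integral trick, see \cite{CRW,BMMST,LMV}. For general $\nu$, the closest work that we know of is by Laukkarinen--Lorist \cite{LL}. They point out that their results give Bloom estimates for any linear operator satisfying the one-parameter Muckenhoupt estimates. Their route passes through sparse and convex body domination over cubes, and so does not apply to product spaces; compare \cite{BCOR}. Encoding the symbol in a weight is also the idea of Isralowitz--Pott--Treil \cite{IPT}, who use a triangular $2 \times 2$ matrix weight. The scalar weights attached to such a matrix are essentially $\lambda_j(\nu + |b-t|)$, and they suggested the choice above.

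The argument just described treats the exponents $p_j = 2$ and $p_i = \infty$, $i \ne j$. All the other exponents are reached by extrapolation. The method of Rubio de Francia \cite{RdF} was extended to Bloom pairs in \cite{GHST} and to the classes $A_{\vec p}$ in \cite{LMO,LMMOV,Ni}. A multilinear two-weight version, in which $p_j$ stays fixed, is proved in \cite{ALM}. We prove the following variant, in which a single majorant changes all the exponents at once. With $j$ fixed, write $\vec w \in A_{\vec p}^{\nu}$ if both $(w_1,\ldots,w_n)$ and $(w_1,\ldots,\nu^{-1}w_j,\ldots,w_n)$ belong to $A_{\vec p}$.

\begin{thm}\label{thm:extrapo}
Fix a weight $\nu$, an index $j$, and tuples $\vec r$ and $\vec p$ as in \eqref{eq:range}. Suppose that the non-negative measurable functions $f, f_1, \ldots, f_n$ satisfy
$$
\|f\nu^{-1}w\|_{L^r} \lesssim \prod_{i=1}^n \|f_iw_i\|_{L^{r_i}}, \qquad \vec w \in A_{\vec r}^{\nu},
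$$
where the constant depends on $\vec w$ only through an upper bound for the two $A_{\vec r}$ characteristics. Then the same statement holds with $\vec p$ in place of $\vec r$.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

The notation $A \lesssim B$ stands for $A \le CB$, and $A \sim B$ stands for $A \lesssim B \lesssim A$. Constants may depend on the dimensions, the exponents, the operator $T$ and upper bounds for the characteristics of the given weights. All statements about weight classes are quantitative in the same sense: the characteristics and auxiliary exponents in a conclusion depend only on these data.

\subsection{Multi-parameter notation}
We work in $\R^d = \R^{d_1} \times \R^{d_2}$. A rectangle is a set $R = I^1 \times I^2$, where $I^m \subset \R^{d_m}$ is a cube with side length $\ell(I^m)$. Bisecting all the sides of $R$ gives $2^d$ children, and $\calD(R)$ consists of $R$ and all its descendants. We set
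$$
\ave{f}_R = \frac{1}{|R|}\int_R f, \qquad \|f\|_{s,R} = \ave{|f|^s}_R^{1/s}, \quad 0 < s < \infty,
$$
and $\|f\|_{\infty,R} = \|f\|_{L^\infty(R)}$. A weight is a measurable function $v$ with $0 < v < \infty$ almost everywhere. If $\log v \in L^1_{\loc}$, its geometric mean is
$$
\|v\|_{0,R} = \exp \ave{\log v}_R.
$$
The geometric mean is multiplicative in $v$, and $\|v\|_{0,R} \le \|v\|_{s,R}$ by Jensen's inequality.

\subsection{Multilinear bi-parameter weights}
For $1 \le q < \infty$ the class $A_q$ is defined by the condition $\ave{\sigma}_R \|\sigma^{-1}\|_{1/(q-1),R} \lesssim 1$, and $A_\infty$ is defined by $\ave{\sigma}_R \lesssim \|\sigma\|_{0,R}$, in both cases for all rectangles $R$. We use the classical facts that every $\sigma \in A_\infty$ belongs to $A_q$ for all large $q$, and satisfies a reverse H\"older inequality $\|\sigma\|_{1+\delta,R} \lesssim \ave{\sigma}_R$ for some $\delta > 0$. See \cite[Chapter IV]{GR}. A tuple of weights belongs to $A_{\vec p}$ if
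$$
[\vec w]_{A_{\vec p}} = \sup_R \|w\|_{p,R} \prod_{i=1}^n \|w_i^{-1}\|_{p_i',R} < \infty.
$$

One scale of classes will do all the bookkeeping. For $0 < s \le \infty$, write $v \in B_s$ if $\log v \in L^1_{\loc}$ and
$$
\sup_R \frac{\|v\|_{s,R}}{\|v\|_{0,R}} < \infty.
$$
For finite $s$ this just means that $v^s \in A_\infty$. In particular, $B_1 = A_\infty$. Part (iv) of the next lemma is a form of \cite[Theorem 3.6]{LOPTT}.

\begin{lem}\label{lem:B}
The following statements hold.
\begin{enumerate}[\upshape (i)]
\item If $u \in B_s$, $v \in B_t$, $\alpha,\beta \ge 0$ and $\alpha/s + \beta/t \le 1/r$, then $u^\alpha v^\beta \in B_r$.
\item If $v \in B_s$ and $s < \infty$, then $v \in B_{s+\delta}$ and $v^{-1} \in B_\delta$ for all small $\delta > 0$.
\item If $v \in A_1$, then $v \in B_1$ and $v^{-1} \in B_\infty$.
\item We have $\vec w \in A_{\vec p}$ if and only if $w \in B_p$ and $w_i^{-1} \in B_{p_i'}$ for all $i$.
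\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is H\"older's inequality. Part (ii) follows from the reverse H\"older inequality and the $A_q$ condition for $v^s$. In (iii), the geometric mean lies between the essential infimum and the average, and these are comparable.

For (iv), note first that $\vec w \in A_{\vec p}$ makes $(\log w)_+$ and every $(\log w_i)_-$ locally integrable. Hence every $\log w_i$ is locally integrable. Since $\|w\|_{0,R}\prod_i \|w_i^{-1}\|_{0,R} = 1$, we have
$$
[\vec w]_{A_{\vec p}} = \sup_R \frac{\|w\|_{p,R}}{\|w\|_{0,R}} \prod_{i=1}^n \frac{\|w_i^{-1}\|_{p_i',R}}{\|w_i^{-1}\|_{0,R}},
$$
and each of these quotients is at least one.
\end{proof}

\subsection{Maximal functions}
Let $Mf = \sup_R 1_R\ave{|f|}_R$ be the strong maximal function. Muckenhoupt's theorem, applied in each parameter, shows that $M$ is bounded on $L^q(\sigma)$ whenever $1 < q < \infty$ and $\sigma \in A_q$. A weight satisfying $Mv \lesssim v$ belongs to $A_1$.

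\section{BMO spaces}\label{sec:BMO}

For $\nu \in A_\infty$ and $b \in L^1_{\loc}$ the weighted little $\BMO$ norm is
$$
\|b\|_{\bmo(\nu)} = \sup_R \frac{\ave{|b - \ave{b}_R|}_R}{\ave{\nu}_R},
$$
with the supremum over all rectangles. Replacing $\ave{b}_R$ by the best constant changes this by a factor of at most two. Therefore $\|\phi(b)\|_{\bmo(\nu)} \le 2\|b\|_{\bmo(\nu)}$ for every $1$-Lipschitz function $\phi$. Note also that $\|\nu\|_{\bmo(\nu)} \le 2$.

The following John--Nirenberg type lemma serves both the upper and the lower bound. It is a variant of results of Muckenhoupt--Wheeden \cite{MW} and Str\"omberg \cite{St}, and the proof is the stopping time argument of Lerner \cite{Le}.

\begin{lem}\label{lem:JN}
Let $\nu \in A_\infty$ and $N \ge 0$. Suppose that for every rectangle $R$ there is a constant $c_R$ for which
$$
E_R := \{x \in R \colon |b(x) - c_R| > N\ave{\nu}_R\} \quad \text{satisfies} \quad |E_R| \le 2^{-d-2}|R|.
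$$
If $1 \le s < \infty$ and $v, v\nu \in B_s$, then
$$
\|(b - c_R)v\|_{s,R} \lesssim N\|v\nu\|_{0,R}.
$$
\end{lem}

\begin{proof}
Let $\calS_1$ consist of the maximal $Q \in \calD(R)$ with $|Q \cap E_R| > 2^{-d-1}|Q|$. These rectangles cover $E_R$ up to a null set, and their total measure is at most $|R|/2$. The rectangle $R$ is not among them, so maximality gives $|Q \cap E_R| \le |Q|/2$. Thus $Q$ contains a point outside $E_R \cup E_Q$, and so $|c_Q - c_R| \le N\ave{\nu}_R + N\ave{\nu}_Q$. It follows that almost everywhere
$$
|b - c_R|1_R \le N\ave{\nu}_R1_R + \sum_{Q \in \calS_1} \big( N\ave{\nu}_Q + |b - c_Q| \big)1_Q.
$$
Iterating, we obtain families $\calS_0 = \{R\}, \calS_1, \calS_2, \ldots$, each consisting of disjoint rectangles, whose unions $\Omega_k$ decrease and satisfy $|\Omega_k| \le 2^{-k}|R|$. Moreover,
$$
|b - c_R|1_R \le 2N \sum_{k=0}^\infty \sum_{Q \in \calS_k} \ave{\nu}_Q 1_Q.
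$$
For every $Q$ we have $\ave{\nu}_Q\|v\|_{s,Q} \lesssim \|\nu\|_{0,Q}\|v\|_{0,Q} \le \|v\nu\|_{s,Q}$. Choose $t > s$ with $v\nu \in B_t$. By disjointness and H\"older's inequality,
$$
\Big\| v\sum_{Q \in \calS_k} \ave{\nu}_Q1_Q \Big\|_{s,R} \lesssim \|v\nu 1_{\Omega_k}\|_{s,R} \le 2^{-k(\frac1s - \frac1t)}\|v\nu\|_{t,R} \lesssim 2^{-k(\frac1s - \frac1t)}\|v\nu\|_{0,R}.
$$
Summing over $k$ ends the proof.
\end{proof}

By Chebyshev's inequality, the lemma applies to any $b \in \bmo(\nu)$ with $c_R = \ave{b}_R$ and $N = 2^{d+2}\|b\|_{\bmo(\nu)}$. Taking $v = 1$, we see in particular that $\bmo(\nu) \subset L^s_{\loc}$ for some $s > 1$.

We now build weights from the symbol. Here $b_\pm = \max(\pm b, 0)$.

\begin{prop}\label{prop:weights}
Let $\nu \in A_\infty$ and $v, v\nu \in B_2$, and let $b$ be real with $\|b\|_{\bmo(\nu)} \le 1$. Define
$$
\rho = \frac{\nu + b_+}{\nu + b_-}.
$$
Then $v\nu^{1/2}\rho^{\pm(1/2+\epsilon)} \in B_2$ for all $0 \le \epsilon \le \epsilon_0$. The number $\epsilon_0 > 0$ and the bounds for the characteristics are independent of $b$.
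\end{prop}

\begin{proof}
Let $u$ be either of the functions $u_\pm = \nu + b_\pm$. Then $u \ge \nu$ and $\|u\|_{\bmo(\nu)} \le 4$. We first show that
\begin{equation}\label{eq:two}
vu \in B_2 \qquad \text{and} \qquad v\nu/u \in B_2.
\end{equation}
Fix $R$ and put $m = \ave{u}_R \ge \|\nu\|_{0,R}$. Lemma \ref{lem:JN} gives $\|(u-m)v\|_{2,R} \lesssim \|v\nu\|_{0,R}$. From the pointwise inequalities
$$
u \le m + |u - m| \qquad \text{and} \qquad m\nu/u \le \nu + |u-m|
$$
we therefore get
$$
\|vu\|_{2,R} \lesssim m\|v\|_{0,R} \qquad \text{and} \qquad \|v\nu/u\|_{2,R} \lesssim m^{-1}\|v\nu\|_{0,R}.
$$
By Jensen's inequality, the second estimate implies $m \lesssim \|u\|_{0,R}$. Since also $\|u\|_{0,R} \le m$, we may replace $m$ by $\|u\|_{0,R}$ in both estimates. This is \eqref{eq:two}.

By Lemma \ref{lem:B}(i), the weights
$$
V_\pm := v\nu^{1/2}\rho^{\pm 1/2} = (vu_\pm)^{1/2}(v\nu/u_\mp)^{1/2}
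$$
belong to $B_2$. By Lemma \ref{lem:B}(ii), we have $V_\pm \in B_{2+\delta}$ and $V_\pm^{-1} \in B_\delta$ for some $\delta > 0$. Hence
$$
v\nu^{1/2}\rho^{\pm(1/2+\epsilon)} = V_\pm^{1+\epsilon}V_\mp^{-\epsilon} \in B_2
\qquad \text{as soon as} \qquad \frac{1+\epsilon}{2+\delta} + \frac{\epsilon}{\delta} \le \frac12. \qedhere
$$
\end{proof}

\section{Multilinear bi-parameter singular integrals}\label{sec:SIO}

By an $n$-linear bi-parameter Calder\'on--Zygmund operator (CZO) we mean an operator of the class defined in \cite{LMV} and in \cite[Section 4]{ALM}, with H\"older continuous kernels. Milder regularity is covered in Remark \ref{rem:Dini}. We only need the two properties below.

\subsection{The one-weight estimate}
Let $L^\infty_c$ be the space of bounded, compactly supported functions. The next theorem is all that the upper bound uses about $T$.

\begin{thm}[{\cite[Theorem 1.2]{LMV}}]\label{thm:LMV}
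If $T$ is an $n$-linear bi-parameter CZO, $\vec p$ satisfies \eqref{eq:range} and $\vec w \in A_{\vec p}$, then
\begin{equation}\label{eq:one}
\|T(f_1,\ldots,f_n)w\|_{L^p} \lesssim \prod_{i=1}^n \|f_iw_i\|_{L^{p_i}}, \qquad f_i \in L^\infty_c.
\end{equation}
\end{thm}

As usual, the constant depends on $\vec w$ only through an upper bound for $[\vec w]_{A_{\vec p}}$. Taking $w_i = 1$, we see that $T$ with all but one of its arguments fixed in $L^\infty_c$ extends to a bounded operator on $L^s$, $1 < s < \infty$. Since $\bmo(\nu) \subset L^s_{\loc}$ for some $s > 1$, the commutator $[b,T]_j(f_1,\ldots,f_n)$ is well defined for $b \in \bmo(\nu)$ and $f_i \in L^\infty_c$. We prove \eqref{eq:main} for such functions, and pass to general ones in Remark \ref{rem:general}.

\subsection{The kernel}
Suppose that $R = I^1 \times I^2$ and $\wt R = \wt I^1 \times \wt I^2$ satisfy
\begin{equation}\label{eq:sep}
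\ell(\wt I^m) = \ell(I^m) \sim \dist(I^m, \wt I^m), \qquad m = 1,2.
\end{equation}
The full kernel $K$ of $T$ then satisfies $|K| \lesssim |R|^{-n}$ on $\wt R \times R^n$. For bounded $f_i$ supported in $R$ and almost every $x \in \wt R$, we have
\begin{equation}\label{eq:kernel}
T(f_1,\ldots,f_n)(x) = \int_{R^n} K(x,y_1,\ldots,y_n)\prod_{i=1}^n f_i(y_i) \ud y.
\end{equation}
For tensor products this is part of the definition of a CZO. The general case follows by density, since $T$ maps $L^{2n} \times \cdots \times L^{2n}$ boundedly to $L^2$.

As in \cite{ALM}, we call $T$ \emph{non-degenerate} if every $R$ admits a rectangle $\wt R$ satisfying \eqref{eq:sep} and a unimodular $\zeta \in \C$ such that $\Re(\zeta K) \gtrsim |R|^{-n}$ on $\wt R \times R^n$.

\begin{rem}\label{rem:Dini}
For paraproduct free operators, \cite{ALM} also allows moduli of continuity $\omega_1,\omega_2$ satisfying the $\operatorname{Dini}_\alpha$ condition $\int_0^1 \omega_m(t)(1 + \log\frac1t)^{\alpha}\frac{\mathrm{d}t}{t} < \infty$ with $\alpha = 3/2$. Our proof covers these, and even $\alpha = 1$, because it uses \eqref{eq:one} only for $p > 1$. Indeed, by \cite[Theorem 5.35 and Lemma 5.12]{AMV}, such an operator is in the weak sense a multiple of an average of series $\sum_{u_1,u_2} \omega_1(2^{-u_1})\omega_2(2^{-u_2})U_{u_1,u_2}$, where $U_{u_1,u_2}$ is a sum of $O((1+u_1)(1+u_2))$ dyadic shifts. Shifts satisfy \eqref{eq:one} uniformly by \cite[Theorem 6.2]{LMV}, and the series converges under $\operatorname{Dini}_1$.
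\end{rem}

\section{The upper bound}\label{sec:upper}

By symmetry we may take $j = 1$. The upper bound in Theorem \ref{thm:main} follows from the next proposition, by applying Theorem \ref{thm:extrapo} to the functions $|[b,T]_1(f_1,\ldots,f_n)|$ and $|f_1|, \ldots, |f_n|$.

\begin{prop}\label{prop:L2}
Let $\vec r = (2,\infty,\ldots,\infty)$, $\nu \in A_\infty$, $\vec w \in A^{\nu}_{\vec r}$ and $b \in \bmo(\nu)$. For all $f_i \in L^\infty_c$ we have
$$
\|[b,T]_1(f_1,\ldots,f_n)\nu^{-1}w\|_{L^2} \lesssim \|b\|_{\bmo(\nu)}\|f_1w_1\|_{L^2}\prod_{i=2}^n \|f_iw_i\|_{L^\infty}.
$$
\end{prop}

\begin{proof}
We may assume that $\|f_iw_i\|_{L^\infty} = 1$ for $i \ge 2$. Write
$$
f = f_1, \qquad S = T(\,\cdot\,,f_2,\ldots,f_n), \qquad \lambda = \nu^{-1}w_1, \qquad \Lambda = \nu^{-1}w.
$$
By linearity we may assume that $b$ is real. We may also assume that $b$ is bounded. Indeed, the truncations $b_k = \max(-k,\min(b,k))$ have norm at most $2\|b\|_{\bmo(\nu)}$, and $b_kf \to bf$ in $L^s$ for some $s > 1$. Thus $[b_k,S]f \to [b,S]f$ almost everywhere along a subsequence, and Fatou's lemma applies. Finally, we normalize so that $\|b\|_{\bmo(\nu)} \le 1$.

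\smallskip
\textbf{Step 1: the weights.}
By Lemma \ref{lem:B}(iv), the weights $\Lambda$, $\Lambda\nu = w$, $w_1^{-1}$ and $w_1^{-1}\nu = \lambda^{-1}$ belong to $B_2$, and $w_i^{-1} \in B_1$ for $i \ge 2$. For $t \in \R$ set
$$
\rho_t = \frac{\nu + (b-t)_+}{\nu + (b-t)_-}, \qquad U_t^\pm = \nu^{1/2}\rho_t^{\pm(1/2+\epsilon)}.
$$
Apply Proposition \ref{prop:weights} to $b - t$, once with $v = \Lambda$ and once with $v = w_1^{-1}$. For some $\epsilon > 0$ independent of $b$ and $t$, it gives
$$
\Lambda U_t^\pm \in B_2 \qquad \text{and} \qquad (\lambda U_t^\pm)^{-1} = w_1^{-1}U_t^\mp \in B_2.
$$
Hence $(\lambda U_t^\pm, w_2,\ldots,w_n) \in A_{\vec r}$ uniformly in $t$, again by Lemma \ref{lem:B}(iv). Theorem \ref{thm:LMV} now yields
\begin{equation}\label{eq:level}
\|(Sh)\Lambda U_t^\pm\|_{L^2} \lesssim \|h\lambda U_t^\pm\|_{L^2}, \qquad h \in L^\infty_c, \quad t \in \R.
\end{equation}

Let $\chi_t^+ = 1_{\{b > t\}}$ and $\chi_t^- = 1_{\{b \le t\}}$. Then
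$$
(U_t^\pm)^2 = \chi_t^\pm\, \nu\Big(1 + \frac{|b-t|}{\nu}\Big)^{1+2\epsilon} + \chi_t^\mp\, \nu\Big(1 + \frac{|b-t|}{\nu}\Big)^{-1-2\epsilon}.
$$
Since $\int_0^\infty (1 + s/\nu)^{-1-2\epsilon}\ud s = \nu/(2\epsilon)$, we have the pointwise identities
\begin{equation}\label{eq:tint}
\int_\R \chi_t^\pm (U_t^\pm)^{-2} \ud t = \frac{1}{2\epsilon}, \qquad \int_\R \chi_t^\mp (U_t^\pm)^2 \ud t = \frac{\nu^2}{2\epsilon}.
\end{equation}

\smallskip
\textbf{Step 2: integration over the levels.}
Let $g \in L^2$ satisfy $g\Lambda^{-1} \in L^2$, and write $\ave{h,g} = \int hg$. If $|b| \le L$, then $b + L = \int_{-L}^L \chi_t^+ \ud t$. The operator $S$ is bounded on $L^2$, so we may apply Fubini's theorem to $\int (b+L)(gSf - fS^*g)$, where $S^*$ is the transpose of $S$. This gives
\begin{align*}
\ave{[b,S]f,g} &= \int_{-L}^L \big( \ave{Sf,\chi_t^+g} - \ave{S(\chi_t^+f),g} \big) \ud t \\
&= \int_{-L}^L \big( \ave{S(\chi_t^-f),\chi_t^+g} - \ave{S(\chi_t^+f),\chi_t^-g} \big) \ud t.
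\end{align*}
By \eqref{eq:level}, the Cauchy--Schwarz inequality and \eqref{eq:tint}, each of the two terms satisfies
\begin{align*}
\int_{-L}^L |\ave{S(\chi_t^\mp f),\chi_t^\pm g}| \ud t
&\lesssim \int_\R \|\chi_t^\mp f\lambda U_t^\pm\|_{L^2}\,\|\chi_t^\pm g(\Lambda U_t^\pm)^{-1}\|_{L^2} \ud t \\
&\le \frac{1}{2\epsilon}\|f\lambda\nu\|_{L^2}\|g\Lambda^{-1}\|_{L^2}.
\end{align*}
As $\lambda\nu = w_1$, the claim follows by duality.
\end{proof}

\begin{rem}
The number of parameters plays no role in our arguments, and Theorem \ref{thm:LMV} is stated in \cite{LMV} for $m$-parameter CZOs. The same proof therefore gives the upper bound in any number of parameters.
\end{rem}

\section{The lower bound}\label{sec:lower}

Let $T$ be non-degenerate, let $j = 1$, and let $b \in L^1_{\loc}$ be complex-valued. We assume \eqref{eq:main} only for those $f_i \in L^\infty_c$ for which $bf_1$ is bounded, and we verify the hypothesis of Lemma \ref{lem:JN}. Reducing a Bloom lower bound to such a distributional estimate is an idea from \cite{LOR2}. The two cases below replace the median used in \cite{ALM}, and are modelled on Li--Li \cite{LiLi}.

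Fix $R$, and take $\wt R$ and $\zeta$ from the definition of non-degeneracy. Let $R^* \supset R \cup \wt R$ be a rectangle with $|R^*| \lesssim |R|$. By Lemma \ref{lem:B}(ii) and (iv), each of the weights $v = \nu, w_1, \ldots, w_n$ satisfies $v, v^{-1} \in B_\delta$ for some $\delta > 0$. By Chebyshev's inequality, there is a set $G \subset R^*$ with $|R^* \setminus G| \le 2^{-d-3}|R|$ on which $b$ is bounded and
\begin{equation}\label{eq:flat}
\nu \sim \|\nu\|_{0,R^*}, \qquad w_i \sim \|w_i\|_{0,R^*}, \quad i = 1,\ldots,n.
\end{equation}
The sets $E = R \cap G$ and $\wt E = \wt R \cap G$ have measure at least $|R|/2$. Let
$$
\tau = \min_{c \in \C} \frac{1}{|R|}\int_E |b - c|,
$$
and let $c_R$ be a minimizer. We claim that $\tau \lesssim N\ave{\nu}_R$, and we may assume that $\tau > 0$.

For $|f| \le 1_E$ and almost every $x \in \wt E$, formula \eqref{eq:kernel} gives
$$
\Phi f(x) := \zeta[b,T]_1(f,1_E,\ldots,1_E)(x) = \int_E (b(x) - b(y))k(x,y)f(y) \ud y,
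$$
where $k(x,y) = \zeta\int_{E^{n-1}} K(x,y,y_2,\ldots,y_n)\ud y_2 \cdots \mathrm{d}y_n$. There are constants $0 < a \le A$, independent of $R$, with $\Re k \ge a/|R|$ and $|k| \le A/|R|$. Put $L = 4A/a$.

\smallskip
\textbf{Case 1.} Suppose that $|b - c_R| \ge L\tau$ on at least half of $\wt E$. On that set,
$$
|\Phi 1_E| \ge \frac a2|b - c_R| - A\tau \ge A\tau.
$$

\textbf{Case 2.} Otherwise, cover the disc of radius $L\tau$ about $c_R$ by $O(L^4)$ discs of radius $\tau/L$. The centre $c$ of one of them satisfies $|b - c| \le \tau/L$ on a subset of $\wt E$ of measure $\gtrsim |R|$. Choose $|f| \le 1_E$ with $(b - c)f = |b - c|1_E$. On that subset,
$$
|\Phi f| \ge \frac{a}{|R|}\int_E |b - c| - \frac{A\tau}{L} \ge \frac{3a}{4}\tau.
$$

In both cases we have found $|f| \le 1_E$ such that $|\Phi f| \gtrsim \tau$ on a subset of $\wt E$ of measure $\gtrsim |R|$. By \eqref{eq:main} and \eqref{eq:flat},
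$$
\tau |R|^{1/p}\|\nu\|_{0,R^*}^{-1}\prod_{i=1}^n \|w_i\|_{0,R^*} \lesssim N\prod_{i=1}^n |R|^{1/p_i}\|w_i\|_{0,R^*}.
$$
Thus $\tau \lesssim N\|\nu\|_{0,R^*} \lesssim N\ave{\nu}_R$, where the last step uses \eqref{eq:flat} on $E$. This proves the claim.

Finally, Chebyshev's inequality gives
$$
|\{y \in R \colon |b(y) - c_R| > 2^{d+3}\tau\}| \le |R \setminus E| + 2^{-d-3}|R| \le 2^{-d-2}|R|.
$$
Lemma \ref{lem:JN} with $v = 1$ and $s = 1$ now shows that $\|b\|_{\bmo(\nu)} \lesssim N$. \qed

\section{Two-weight extrapolation}\label{sec:extrapo}

It remains to prove Theorem \ref{thm:extrapo}. We use the iteration algorithm of \cite{RdF}, run for several weights simultaneously as in \cite{GHST,ALM}.

\begin{lem}\label{lem:majorant}
Let $0 < s_k,t_k < \infty$ and $v_k \in B_{s_k}$ for $k = 1,\ldots,m$. For every non-zero $0 \le h \in L^1$ there is a weight $H \ge h$ such that $\|H\|_{L^1} \lesssim \|h\|_{L^1}$ and
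$$
v_kH^{\frac{1}{t_k} - \frac{1}{s_k}} \in B_{t_k}, \qquad k = 1,\ldots,m,
$$
with bounds independent of $h$.
\end{lem}

\begin{proof}
Put $a_k = 1/t_k - 1/s_k$ and $\sigma_k = v_k^{s_k} \in A_\infty$. Choose $\delta > 0$ so that $v_k \in B_{s_k+\delta}$ for all $k$. Then choose $\theta \in (0,1)$ so close to $1$ that
\begin{equation}\label{eq:theta}
\frac{1}{s_k+\delta} + \frac{a_k}{\theta} \le \frac{1}{t_k}, \qquad k = 1,\ldots,m.
\end{equation}
Finally, choose $q > 1/\theta$ so that $\sigma_k \in A_q$ for all $k$. The operator
$$
\calM g = \big(M(g^{\theta q})\big)^{\frac{1}{\theta q}} + \sum_{k=1}^m \sigma_k^{1/q}M(g\sigma_k^{-1/q}), \qquad g \ge 0,
$$
is sublinear because $\theta q > 1$. It is bounded on $L^q$, say by $C_0$, because $M$ is bounded on $L^{1/\theta}$ and on each $L^q(\sigma_k)$. Define
$$
H^{1/q} = \sum_{l=0}^\infty (2C_0)^{-l}\calM^l(h^{1/q}).
$$
Then $H \ge h$, $H > 0$, $\|H\|_{L^1} \le 2^q\|h\|_{L^1}$ and $\calM(H^{1/q}) \le 2C_0H^{1/q}$. The last inequality shows that $H^\theta$ and $(H/\sigma_k)^{1/q}$ belong to $A_1$. By Lemma \ref{lem:B}(iii),
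$$
H \in B_\theta \qquad \text{and} \qquad \sigma_k/H \in B_\infty.
$$
We conclude with Lemma \ref{lem:B}(i). If $a_k \ge 0$, then $v_kH^{a_k} \in B_{t_k}$ by \eqref{eq:theta}. If $a_k < 0$, then $v_kH^{a_k} = v_k^{s_k/t_k}(\sigma_k/H)^{-a_k} \in B_{t_k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extrapo}]
Let $\vec w \in A_{\vec p}^\nu$. By homogeneity we may assume that $\|f_iw_i\|_{L^{p_i}} \le 1$ for all $i$. By monotone convergence it suffices to show that $\|g\|_{L^p} \lesssim 1$ whenever $0 \le g \le f\nu^{-1}w$ and $0 < \|g\|_{L^p} < \infty$. As in \cite{Du}, we majorize the functions on both sides of the inequality. Let
$$
h = \frac{g^p}{\|g\|_{L^p}^p} + \sum_{i \colon p_i < \infty} (f_iw_i)^{p_i}, \qquad \text{so that} \quad \|h\|_{L^1} \le n+1.
$$
By Lemma \ref{lem:B}(iv), we may apply Lemma \ref{lem:majorant} to $h$ with the triples $(v_k,s_k,t_k)$ given by
$$
(w,p,r), \qquad (\nu^{-1}w,p,r), \qquad (\nu w_j^{-1},p_j',r_j'), \qquad (w_i^{-1},p_i',r_i'), \quad i = 1,\ldots,n.
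$$
With the resulting $H$, define
$$
\wt w_i = w_iH^{\frac{1}{r_i} - \frac{1}{p_i}}, \qquad \wt w = \prod_{i=1}^n \wt w_i = wH^{\frac1r - \frac1p}.
$$
Since $1/r_i' - 1/p_i' = 1/p_i - 1/r_i$, the conclusion of Lemma \ref{lem:majorant} says that
$$
\wt w,\ \nu^{-1}\wt w \in B_r, \qquad \nu\wt w_j^{-1} \in B_{r_j'}, \qquad \wt w_i^{-1} \in B_{r_i'}, \quad i = 1,\ldots,n.
$$
By Lemma \ref{lem:B}(iv), this means that $(\wt w_1,\ldots,\wt w_n) \in A_{\vec r}^\nu$.

We have $f_iw_i \le H^{1/p_i}$, also when $p_i = \infty$. Hence $f_i\wt w_i \le H^{1/r_i}$ and $\|f_i\wt w_i\|_{L^{r_i}} \lesssim 1$. Set $\psi = gH^{-1/p}/\|g\|_{L^p}$. The hypothesis of the theorem gives
$$
\|g\|_{L^p}^r \int \psi^rH = \int g^rH^{1-\frac rp} \le \|f\nu^{-1}\wt w\|_{L^r}^r \lesssim 1.
$$
It only remains to see that $\int \psi^rH \gtrsim 1$. We know that $\int \psi^pH = 1$. If $r \le p$, the claim follows from $\psi \le 1$. If $r > p$, it follows from H\"older's inequality and $\int H \lesssim 1$.
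\end{proof}

This completes the proof of Theorem \ref{thm:main} for $f_i \in L^\infty_c$.

\begin{rem}\label{rem:general}
The same construction extends \eqref{eq:main} to all $f_i$ with $f_iw_i \in L^{p_i}$, even if some $p_i$ are infinite. Used with $\vec r = (2,\ldots,2)$, it gives $(\wt w_1,\ldots,\wt w_n) \in A_{\vec r}^\nu$ with $f_i\wt w_i \in L^2$. Let $f_i^k = f_i1_{\{|x| \le k,\, |f_i| \le k\}}$, so that $f_i^k\wt w_i \to f_i\wt w_i$ in $L^2$. By multilinearity and \eqref{eq:main} for these new weights, the functions $[b,T]_j(f_1^k,\ldots,f_n^k)$ converge locally in measure. Their limit defines $[b,T]_j(f_1,\ldots,f_n)$, and it satisfies \eqref{eq:main} for the original weights by Fatou's lemma.
\end{rem}

\end{document}
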